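\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\htt}{ht}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
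\newcommand{\PP}{\mathbb P}
\newcommand{\red}{\mathrm{red}}

\begin{document}

\title{Flat ring epimorphisms and local Picard groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when all flat epimorphisms from a commutative noetherian ring are universal or classical localisations, for two large classes of rings. For a normal G-ring of any dimension, every flat epimorphism is a universal localisation if and only if the divisor class group is torsion modulo the Picard group. For an arbitrary finitely generated algebra over a field, this happens if and only if the local Picard groups of the reduced ring are torsion. Moreover, over any ring with finite normalisation, all universal localisations are classical if and only if the Picard group is torsion. Finally, we construct examples showing that none of these three equivalences extends to all noetherian rings, and that the first fails even for normal domains of dimension two.
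\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

There are three natural ways to localise a commutative noetherian ring $A$. One can invert elements, one can invert maps between finitely generated projective modules, or one can pass to an arbitrary flat epimorphic image. Angeleri H\"ugel, Marks, \v{S}\v{t}ov\'{\i}\v{c}ek, Takahashi and Vit\'oria \cite{AMSTV} showed that, up to equivalence, these form a chain
\[
\left\{\begin{matrix}\text{classical}\\ \text{localisations}\end{matrix}\right\}
\overset{\Phi}{\subseteq}
\left\{\begin{matrix}\text{universal}\\ \text{localisations}\end{matrix}\right\}
\overset{\Psi}{\subseteq}
\left\{\begin{matrix}\text{flat ring}\\ \text{epimorphisms}\end{matrix}\right\}
\overset{\Theta}{\hookrightarrow}
\left\{\begin{matrix}\text{specialisation closed }V\subseteq\Spec A\\ \text{whose minimal primes have height}\le1\end{matrix}\right\}.
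\]
Here $\Theta$ assigns to $A\to B$ the set of primes not coming from $B$.

Their main result \cite[Theorem 1.3]{AMSTV} gives sufficient conditions for equality. The inclusion $\Phi$ is an equality if $\Pic A$ is torsion. Both $\Psi$ and $\Theta$ are bijective if $\dim A\le 1$, or if $A$ is normal and $\Cl A/\Pic A$ is torsion. Converses are obtained there in two cases: for $\Phi$ when $A$ is locally factorial, and for $\Psi$ when $A$ is a normal G-ring of dimension two. In both cases the proof relies on the fact that $V(\p)$ lies in the image of $\Theta$ for every prime $\p$ of height one. This fails for normal G-rings of dimension three \cite[Example 6.1]{AMSTV}.

We remove both restrictions, and we also treat rings which are not normal. We say that $A$ has \textbf{finite normalisation} if the normalisation of $A_\red$ is a finite $A$-module. This holds for all normal rings and all excellent rings. The \textbf{local Picard group} of $A$ at a prime $\p$ is the Picard group of the punctured spectrum of $A_\p$.

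\begin{theorem}\label{main}
Let $A$ be a commutative noetherian ring with finite normalisation.
\begin{enumerate}
\item {\rm(Theorem \ref{thmPhi})} $\Phi$ is an equality if and only if $\Pic A$ is torsion.
\item {\rm(Theorem \ref{thmSuff})} If all local Picard groups of $A_\red$ are torsion, then $\Psi$ is an equality.
\item {\rm(Theorem \ref{thmNormal} and Corollary \ref{corClassical})} Let $A$ be a normal G-ring, of any dimension. Then $\Psi$ is an equality if and only if $\Cl A/\Pic A$ is torsion, and in that case $\Theta$ is bijective. Every flat epimorphism from $A$ is a classical localisation if and only if $\Cl A$ is torsion.
\item {\rm(Theorem \ref{thmFinite} and Corollary \ref{corClassical})} Let $A$ be any finitely generated algebra over a field. Then $\Psi$ is an equality if and only if all local Picard groups of $A_\red$ are torsion. Every flat epimorphism from $A$ is a classical localisation if and only if $\Pic U$ is torsion for all open $U\subseteq\Spec A_\red$.
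\end{enumerate}
\end{theorem}

For a normal ring, the condition in (2) says that $\Cl A/\Pic A$ is torsion, and in dimension one it is automatic. So (2) also explains why these two cases behave alike.

One would like (1) and the converse of (2) to hold for all noetherian rings, or at least (3) to hold for all normal rings. All three statements are false.

\begin{theorem}[Theorems \ref{exPic} and \ref{exCl}, Example \ref{exPlanes}]\label{main2}
Each of the following exists, with the property that all flat epimorphisms from it are classical localisations:
\begin{enumerate}
\item a one-dimensional noetherian domain, even a G-ring, whose Picard group is not torsion;
\item a two-dimensional normal noetherian local domain with divisor class group $\Z$;
\item a reduced complete local ring having $\Z$ as a local Picard group.
\end{enumerate}
\end{theorem}

There is nevertheless a criterion for all normal noetherian rings: $\Cl A/\Pic A$ is torsion if and only if $\Psi$ is an equality for the polynomial ring $A[t]$ (Theorem \ref{thmNormal}). We do not obtain a necessary and sufficient condition for $\Psi$ to be an equality over an arbitrary noetherian ring.

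Besides \cite{AMSTV}, the closest earlier work is the following. The Dedekind case is classical, as is the fact that a torsion class group makes all flat epimorphisms from a normal ring classical \cite[IV, Propositions 4.5 and 4.6]{L}. Heinzer and Roitman \cite[\S2]{HR} proved that a Krull domain has torsion class group exactly when every intersection of localisations is a localisation. Such intersections need not be flat, and Theorem \ref{main2}(2) shows that flat overrings do not suffice in general. Brenner \cite{Br} studied when all hypersurfaces in a normal affine scheme have affine complement, which is a question about $\Theta$, and related this to torsion in the class group for monoid rings and some other special classes. Brevik and Nollet \cite[Lemma 2.1]{BN} used Bertini's theorem to represent local divisor classes on varieties by prime divisors. For (3) and (4) in Theorem \ref{main} we need representatives which are irreducible and also have affine complement. In (3) they come from a version for modules of the local Bertini theorem of Flenner and Trivedi \cite{Fl,Tr}.

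\smallskip
\noindent\textbf{Structure of the paper:} Sections 2 and 3 collect preliminaries on line bundles and on Bertini theorems. In Section 4 we prove that torsion local Picard groups suffice for $\Psi$ to be an equality. Section 5 contains the converse statements, and Section 6 the examples.

\smallskip
\noindent\textbf{Notation.} Rings are commutative, and noetherian unless they are being constructed. We write $X=\Spec A$, and $X_\p^\circ$ for the punctured spectrum of $A_\p$. The normalisation of a reduced ring $A$ is $\overline A$, and $\kappa(y)$ is the residue field at a point $y$. For a section $s$ of a line bundle on a scheme $U$, the zero set is $Z(s)$ and $U_s=U\setminus Z(s)$. Powers of line bundles and of sections are tensor powers.

\section{Preliminaries: Supports and line bundles}

\subsection{Admissible subsets}
We call a specialisation closed subset of $X$ \textbf{admissible} if it lies in the image of $\Theta$. In the language of \cite{AMSTV}, it has coherent complement.

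\begin{proposition}[{\cite[Corollary 4.4, Theorem 4.9, Lemma 5.1, Remark 5.2, Proposition 5.3]{AMSTV}}]\label{known}
Let $V\subseteq X$ be specialisation closed.
\begin{enumerate}
\item $V$ is admissible if and only if $H^i_V(A)=0$ for all $i\ge2$. In this case the minimal primes of $V$ have height at most one.
\item $V$ belongs to a universal localisation if and only if it is a union of zero sets of sections of line bundles on $X$. It belongs to a classical localisation if and only if it is a union of sets $V(a)$ with $a\in A$.
\end{enumerate}
\end{proposition}

We will use the following consequences without comment. A closed set with affine complement is admissible. If $V$ in (2) is closed, then a single section, respectively a single element, suffices: take a product over the generic points of $V$. Flat epimorphisms are stable under base change, so preimages of admissible sets are admissible. If $\Psi$ is an equality for $A$, then it is one for every classical localisation of $A$, since flat epimorphisms compose.

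Finally, the questions whether $\Phi$ and $\Psi$ are equalities depend only on $A_\red$. Indeed, $\Pic A\cong\Pic A_\red$ and sections lift. Moreover, let $V$ belong to a flat epimorphism $A_\red\to B$. Then $H_V^*(N)$ is the cohomology of $N\to N\otimes B$ for every $A_\red$-module $N$. Filtering $A$ by the powers of its nilradical shows that $V$ is admissible for $A$.

The next lemma provides admissible sets.

\begin{lemma}\label{affine}
Let $I$ be an ideal of $A$, let $L$ be a line bundle on $U=X\setminus V(I)$, and let $s\in I\cdot\Gamma(U,L)$. Then $U_s$ is affine. Hence $V(I)\cup Z(s)$ is admissible.
\end{lemma}

\begin{proof}
Write $s=\sum a_is_i$ with $a_i\in I$. On $U_s$ we have $1=\sum a_i(s_i/s)$, so the $a_i$ generate the unit ideal of $\Gamma(U_s,\Oc)$. Each $(U_s)_{a_i}=(\Spec A_{a_i})_s$ is affine, and we conclude by \cite[Exercise II.2.17(b)]{Ha}.
\end{proof}

\subsection{Line bundles}
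Let $A$ be reduced. A rational section of a line bundle on an open subset of $X$ is regular as soon as it is regular at all points of depth at most one (see \cite[Proposition 11.3]{E}). Consequently, if it is a basis at all these points, then it is a trivialisation. We write $\Delta(A)$ for the set of primes $\q$ such that $A_\q$ has depth at most one and is not a discrete valuation ring. It contains the minimal primes.

\begin{lemma}\label{delta}
If $A$ is reduced with finite normalisation, then $\Delta(A)$ is finite.
\end{lemma}

\begin{proof}
We show that a non-minimal $\q\in\Delta(A)$ lies in $\Ass(\overline A/A)$. We may assume that $A$ is local with maximal ideal $\q$. As $A$ has depth one, the fractional ideal $\q^{-1}$ strictly contains $A$. As $A$ is not a discrete valuation ring, $\q\q^{-1}=\q$. Hence $\q^{-1}\subseteq\overline A$, and the claim follows.
\end{proof}

If a finite module is free of rank one at finitely many given primes, then some element is a basis at all of them, because invertible modules over semilocal rings are free.

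The scheme $X^\circ_\q$ is the limit of the schemes $W\setminus V(\q)$, where $W$ runs through the affine open neighbourhoods of $\q$. So line bundles, sections and isomorphisms on $X_\q^\circ$ spread out to some $W\setminus V(\q)$. If $U$ is open and $\q$ is a generic point of $X\setminus U$, then $W\setminus V(\q)=W\cap U$ for small $W$. For normal rings, the following lemma is close to a result of Anderson \cite{An}.

\begin{lemma}\label{locpic}
The following are equivalent for a noetherian ring $A$.
\begin{enumerate}
\item All local Picard groups of $A$ are torsion.
\item For every open $U\subseteq X$, the cokernel of $\Pic A\to\Pic U$ is torsion.
\end{enumerate}
If $A$ is normal, they hold if and only if $\Cl A/\Pic A$ is torsion.
\end{lemma}

\begin{proof}
(1)$\Rightarrow$(2): Given a line bundle on $U$, enlarge $U$ to a maximal open set to which a positive power extends. Suppose that $X\setminus U$ has a generic point $\q$. A further power is trivial on $X_\q^\circ$, hence on $W\cap U$ for a neighbourhood $W$ of $\q$. Gluing with $\Oc_W$ contradicts maximality.

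(2)$\Rightarrow$(1): A line bundle on $X_\p^\circ$ spreads out to an open set. A power of it then extends to $X$, and so is trivial on $X_\p^\circ$.

Let $A$ be normal. Every line bundle on an open set is given by the restriction of a Weil divisor on $X$. Conversely, every Weil divisor is Cartier on an open set $U$ containing all primes of height at most one, and $\Cl A\cong\Cl U$ for such $U$. This gives the last assertion.
\end{proof}

\section{Preliminaries: Bertini theorems}

\subsection{The local case}
For $M=R$ and $s_0=0$, the next result is part of the theorem of Flenner and Trivedi \cite{Fl,Tr}. We need it for modules, so we give a proof. It follows their method, which applies a basic element argument to first order jets.

\begin{proposition}\label{locbert}
Let $(R,\m)$ be a local ring and $\fb\subseteq\m$ an ideal. Let $M$ be a finite $R$-module with $M_\q\cong R_\q$ for all $\q\notin V(\fb)$, and let $s_0\in M$. Then there is $s\in s_0+\fb M$ such that $s\notin\q^2M_\q$ for all $\q\notin V(\fb)$.
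\end{proposition}

\begin{proof}
\emph{Step 1: jets.} Let $x_1,\dots,x_n$ generate $\m$. By Cohen's theorem, $T=\widehat R$ is a quotient $S/\fa$ of $S=\Lambda[[X_1,\dots,X_n]]$ with $X_i\mapsto x_i$, where $\Lambda$ is a field or a complete discrete valuation ring. Let $\Omega$ be the quotient of $T^n$ by the gradients of the elements of $\fa$. The gradient induces a derivation $d\colon T\to\Omega$, and the $dx_i$ generate $\Omega$.

For $y\in\Spec T$ put $\delta(y)=\dim T/y$, and let $\tilde y\subseteq S$ be the preimage of $y$. As $S_{\tilde y}$ is regular, the gradients of the elements of $\tilde y$ span a subspace of $\kappa(y)^n$ of dimension at most $\htt\tilde y\le n+1-\delta(y)$. Therefore $\dim\Omega\otimes\kappa(y)\ge\delta(y)-1$.

Regard the square zero extension $T\oplus\Omega$ as an $R$-algebra via $a\mapsto(a,da)$. Then $P=(T\oplus\Omega)\otimes_RM$ is a finite $T$-module via $T\oplus0$, and $j(s)=1\otimes s$ defines an additive map $j\colon M\to P$. Let $y$ lie over $\q\notin V(\fb)$ and let $e\in M$ be a basis of $M_\q$. Then $P\otimes\kappa(y)\cong\kappa(y)\oplus(\Omega\otimes\kappa(y))$, with $j(ae)$ corresponding to $(a,da)$. This shows the following.
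\begin{enumerate}
\item[(i)] $j(e),j(x_1e),\dots,j(x_ne)$ span $P\otimes\kappa(y)$, which has dimension at least $\delta(y)$.
\item[(ii)] If $\lambda\in R$ and $d\lambda$ vanishes at $y$, then $j(\lambda s)$ and $\lambda j(s)$ agree at $y$.
\item[(iii)] If $s\in\q^2M_\q$, then $j(s)$ vanishes at $y$.
\end{enumerate}
By (iii) and faithful flatness, it suffices to make $j(s)$ nowhere zero on $D(\fb T)$.

\emph{Step 2: two strata.} Let $p$ be the characteristic of $R/\m$ if this is positive, and $p=1$ otherwise. Let $(Y,\fc)$ be one of the pairs
\[
(D(\fb T)\cap V(p),\ \fb),\qquad (D(p\fb T),\ p\fb).
\]
We claim that every coset $g_0+\fc M$ contains an element $s$ with $j(s)$ nowhere zero on $Y$. This finishes the proof: apply the claim to the first pair and then to the second. The second correction lies in $pM$, so it does not alter the values of $j$ on $V(p)$.

For each finite $F\subseteq Y$ there is an infinite set of elements $\lambda\in R$ which have pairwise distinct values at each point of $F$, and for which $d\lambda$ vanishes at every point of $Y$. For the second pair, take the integers. For the first, take $b^p,b^{2p},\dots$, where $b\in\m$ vanishes at no point of $F$.

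\emph{Step 3: proof of the claim.} For $g_1,\dots,g_r\in\fc M$, let $\rho(y)$ be the dimension of the span of $j(g_0),\dots,j(g_r)$ in $P\otimes\kappa(y)$. Choose the $g_i$ so that $j(g_1),\dots,j(g_r)$ generate the same $T$-module as $j(\fc M)$. Then (i) gives
\begin{equation}\label{rank}
\rho(y)\ge\min\{r+1,\delta(y)\}\qquad\text{for all }y\in Y.
\end{equation}
We lower $r$ step by step, preserving \eqref{rank} and the coset of $g_0$. For $r=0$ this proves the claim, since $\delta\ge1$ on $Y$.

Let $r\ge1$ and $F=\{y\in Y:\rho(y)=\delta(y)\le r\}$. For $c\le r$, the subset $\{\rho=c\}$ of $Y$ is constructible, and $\delta\le c$ on it by \eqref{rank}. Its points with $\delta=c$ are thus generic points of its closure. Hence $F$ is finite.

With $\lambda$ as in Step 2, replace $g_i$ by $g_i+\lambda^{i+1}g_r$ for $0\le i<r$, and discard $g_r$. By (ii), $\rho$ drops by at most one, which is harmless outside $F$. At $y\in F$ there is a non-trivial relation $\sum_{i=0}^rc_i\,j(g_i)=0$, and the span is unchanged provided that $c_r-\sum_{i<r}c_i\lambda^{i+1}\neq0$ in $\kappa(y)$. This excludes only finitely many $\lambda$.
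\end{proof}

\subsection{The projective case}

\begin{proposition}\label{globbert}
Let $k$ be a field, let $U_1,\dots,U_r\subseteq\PP^N_k$ be irreducible locally closed subsets of dimension at least two, and let $Q\subseteq\PP^N_k$ be a finite set of points. There is a form $F$ of positive degree, vanishing at no point of $Q$, such that each $U_i\cap Z(F)$ is non-empty and irreducible.
\end{proposition}

\begin{proof}
If $k$ is infinite, a general linear form over $k$ cuts each geometric component of $U_i$ in an irreducible set \cite[Th\'eor\`eme 6.3(4)]{Jo}, and these sets are conjugate. If $k$ is finite, the forms with the irreducibility property have density one \cite[Corollary 1.4]{CP}. The forms not vanishing at chosen closed specialisations of the points of $Q$ have positive density.
\end{proof}

\section{Local Picard groups: Extending sections}

In this section $A$ is reduced, has finite normalisation, and all its local Picard groups are torsion. We construct sections with prescribed zeros by extending them across one prime at a time.

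For a non-minimal prime $\q$, put $C_\q=\overline A_\q\cap\Gamma(X_\q^\circ,\Oc)$, inside the total ring of fractions of $A_\q$. Then $C_\q/A_\q$ is the $\q$-power torsion submodule of $\overline A_\q/A_\q$. It has finite length, and it is zero unless $\q\in\Ass(\overline A/A)$.

\begin{definition}
A non-minimal prime $\q$ is \textbf{split} if the ring $C_\q$ is not local.
\end{definition}

By the above, there are only finitely many split primes.

\begin{lemma}\label{split}
Every split prime is maximal.
\end{lemma}

\begin{proof}
Suppose that $\q$ is split and not maximal. After localising, we may assume that $A$ is local with maximal ideal $\p$ and that $\q$ is a closed point of $X_\p^\circ$. Choose $x\in\p\setminus\q$ and distinct maximal ideals $\fa_1,\fa_2$ of $C_\q$. There is a unit $u$ of $C_\q$ with $u\equiv1$ modulo $\fa_1$ and $u\equiv x$ modulo $\fa_2$.

Since $u$ is a unit on $X_\q^\circ$, there is a Cartier divisor on $X_\p^\circ$ with equation $u$ at $\q$ and $1$ elsewhere. A multiple of it is principal. So we have $u^n=ch$ with $n>0$, with $c\in A_\q^\times$, and with a rational function $h$ which is a unit on $X_\p^\circ\setminus\{\q\}$. Then $h$ is a unit at every non-maximal prime of $\overline A$. By normality, it is also a unit at every maximal ideal of $\overline A$ of height at least two.

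Let $\q_i\subseteq\overline A$ be a prime coming from a prime of $\overline A_\q$ over $\fa_i$. It is neither minimal nor maximal, so the residue $h_i$ of $h$ at $\q_i$ is a unit of $\overline A/\q_i$. In particular, $h_i^{\pm1}$ is integral over $A/\q$. The equation $1=\bar ch_1$ shows that $\bar c^{-1}\in\kappa(\q)$ is integral over $A/\q$. The equation $\bar x^n=\bar ch_2$ then shows that $\bar x^{-n}$ is integral over $A/\q$. This is impossible, as $\bar x$ is not a unit of $A/\q$.
\end{proof}

By a \textbf{pair} on an open set $U$ we mean a line bundle on $U$ together with a section.

\begin{lemma}\label{extend}
Let $(L,s)$ be a pair on $U\subseteq X$, let $\q$ be a generic point of $X\setminus U$, and put $Z_\q=Z(s)\cap X_\q^\circ$. Assume one of the following:
\begin{enumerate}
\item[(a)] $Z_\q$ is empty;
\item[(b)] $Z_\q$ is not empty and $\q$ is not split;
\item[(c)] $\q$ is not minimal, and every prime of $\overline A$ over $\q$ of height at least two contains a prime lying over a point of $Z_\q$.
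\end{enumerate}
Then, for every small enough open neighbourhood $W$ of $\q$, a positive power of $(L,s)$ extends to a pair on $U\cup W$. The extended section vanishes nowhere on $W\setminus U$ in case {\rm(a)}, and everywhere on $W\setminus U$ in cases {\rm(b)} and {\rm(c)}.
\end{lemma}

\begin{proof}
In case (a), $s$ trivialises $L$ on $W\cap U$, and we glue with $(\Oc_W,1)$.

In the other cases we pass to a power and trivialise $L$ on $X_\q^\circ$, so that $s$ becomes an element $f$ of $\Gamma=\Gamma(X_\q^\circ,\Oc)$. It suffices to find $g\in\Gamma^\times f$ and $n>0$ with $g^n\in\q A_\q$, for we can then glue $(L^n,s^n)$ with $(\Oc_W,g^n)$. We may thus assume that $A$ is local with maximal ideal $\q$.

Let $\n_1,\dots,\n_r$ be the maximal ideals of $\overline A$ of height one. In a primary decomposition of the conductor as an ideal of $\overline A$, omit the components belonging to the $\n_i$, and call the intersection of the rest $\fc$. Then $\fc$ is comaximal with each $\n_i$, and $\fc_{\p}\subseteq A_{\p}$ for all primes $\p\neq\q$ of $A$. Choose $u\in\overline A$ which is a uniformiser at each $\n_i$, and which is congruent to $1$ modulo $\fc$ and modulo all other maximal ideals. For $\p\ne\q$, the element $u$ lies in $A_\p$ and is a unit of $\overline A_\p$. Hence $u\in\Gamma^\times$.

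By normality, $f$ is regular at all maximal ideals of $\overline A$ of height at least two. So, for large $N$, the element $g=u^Nf$ lies in $\overline A\cap\Gamma=C_\q$ and in every $\n_i$. In case (b), $g$ is a non-unit of the local ring $C_\q$. In case (c), $g$ lies in every maximal ideal of $\overline A$. Either way, $g$ lies in the Jacobson radical of $C_\q$, which is the radical of $\q C_\q$. Since $C_\q/A$ has finite length, $\q^lC_\q\subseteq\q$ for large $l$. Thus a power of $g$ lies in $\q$.
\end{proof}

\begin{theorem}\label{thmSuff}
Let $A$ be a noetherian ring with finite normalisation. If all local Picard groups of $A_\red$ are torsion, then every flat epimorphism from $A$ is a universal localisation.
\end{theorem}

\begin{proof}
We may assume that $A$ is reduced. Let $S$ be the set of split primes. By Lemma \ref{split}, it is a finite set of closed points.

We first show that for each prime $\p\notin S$ of height at most one there is a pair on $X\setminus S$ with zero set $V(\p)\setminus S$. Near $\p$, the set $V(\p)$ is the zero set of one function. So there is a maximal open set $U$ with $\p\in U\subseteq X\setminus S$ which carries a pair with zero set $V(\p)\cap U$. If $U\ne X\setminus S$, then $X\setminus U$ has a generic point $\q\notin S$. Lemma \ref{extend} applies, in case (b) if $\q\in V(\p)$ and in case (a) otherwise. This contradicts maximality.

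Now let $V$ be admissible and $\p\in V$. By Proposition \ref{known}, we need a pair $(L,s)$ on $X$ with $\p\in Z(s)\subseteq V$. Consider the finitely many primes $\n$ of $\overline A$ of height at least two which lie over $S\cap V$. The preimage of $V$ in $\Spec\overline A$ is admissible, so $\n$ is not minimal in it. Hence $\n$ strictly contains a prime lying over some $\p_\n\in V$. The prime $\p_\n$ is not maximal, so it is not in $S$.

Let $F$ consist of the $\p_\n$, together with $\p$ if $\p\notin S$. Each element of $F$ contains a minimal prime of $V$, which has height at most one and is not in $S$. Taking a product of the pairs constructed above, we obtain $(L,s)$ on $X\setminus S$ with $F\subseteq Z(s)\subseteq V$.

Finally, we extend a power of this pair over the points $\q\in S$, one after another. If $\q\notin V$, then $X_\q^\circ$ does not meet $V$ and we use Lemma \ref{extend}(a). If $\q\in V$, then (c) applies by the choice of $F$. The result is the required pair.
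\end{proof}

\begin{example}
Let $A=\{f\in k[x,y]:f(0,0)=f(1,0)\}$, with $k$ a field. Each punctured spectrum of $A$ is an open subset of the spectrum of a semilocal factorial ring. So all local Picard groups vanish and $\Psi$ is an equality. The image of the line $x=0$ is not admissible, because its preimage in the plane has the isolated point $(1,0)$. Thus, without normality, $\Psi$ can be an equality while $\Theta$ is not bijective.
\end{example}

\section{Local Picard groups: Converse statements}

\subsection{Classical localisations}
The proof below shrinks the support of a divisor by subtracting principal divisors. Brenner uses the same device for monoid rings in \cite[\S4]{Br}.

\begin{theorem}\label{thmPhi}
Let $A$ be a noetherian ring with finite normalisation. Every universal localisation of $A$ is classical if and only if $\Pic A$ is torsion.
\end{theorem}

\begin{proof}
Sufficiency is \cite[Theorem 5.4]{AMSTV}. For the converse we may assume that $A$ is reduced. By Lemma \ref{delta}, every invertible module $L$ has an element $s$ which is a basis at all primes in $\Delta(A)$. For any such pair, the minimal primes $\p_1,\dots,\p_r$ of $Z(s)$ have height one. They are the only primes of depth at most one in $Z(s)$, and each $A_{\p_i}$ is a discrete valuation ring. We show by induction on $r$ that $L$ is torsion. If $r=0$, then $L$ is free.

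Let $r>0$. By assumption, $Z(s)=V(a)$ for some $a\in A$. Let $m_i>0$ and $n_i>0$ be the orders of $s$ and $a$ at $\p_i$, and choose $j$ with $m_j/n_j$ minimal. The rational section $s'=s^{n_j}/a^{m_j}$ of $L^{n_j}$ has non-negative order at each $\p_i$ and order zero at $\p_j$. It is a basis at all other primes of depth at most one. So $s'$ is regular, it is a basis at all primes in $\Delta(A)$, and $Z(s')$ has fewer than $r$ components. By induction, $L^{n_j}$ is torsion.
\end{proof}

\subsection{Normal rings}
The main point is to represent a local divisor class by an admissible prime divisor.

\begin{proposition}\label{primediv}
Let $(R,\m)$ be a normal local G-ring of dimension at least three. Every line bundle $L$ on its punctured spectrum $U$ has a section whose divisor is a prime divisor with admissible closure in $\Spec R$.
\end{proposition}

\begin{proof}
The module $M=\Gamma(U,L)$ is isomorphic to a divisorial ideal. The completions of all local rings of $R$ are normal domains \cite[Theorem 32.2]{Mat}. Let $Q$ be the set of primes $\q$ of height two such that $R_\q$ is not regular. Each of them lies under a singular prime of height two of $\widehat R$. The singular locus of $\widehat R$ is closed of codimension at least two, so $Q$ is finite.

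Choose $s_0\in\m M$ which is a basis at all primes in $Q$. Apply Proposition \ref{locbert} with $\fb=\m\cap\bigcap_{\q\in Q}\q$. We obtain a non-zero $s\in\m M$ such that, at each point $\q\in Z(s)$ of height at most two, $R_\q$ is regular and $s$ is given by an element of $\q R_\q\setminus\q^2R_\q$.

By Lemma \ref{affine}, the closed set $Z=Z(s)\cup\{\m\}$ is admissible. So its components $E_1,\dots,E_r$ are prime divisors, $r\geq1$, and the divisor of $s$ is $E_1+\dots+E_r$. No two components meet at a prime of height two.

It remains to show that $r=1$, for which we use the standard Mayer--Vietoris argument for connectedness. Suppose that $r\ge2$. Let $I$ and $J$ be the ideals of $E_1$ and $E_2\cup\dots\cup E_r$, and let $\q$ be a minimal prime of $I+J$. Its height $h$ is at least three. Consider the exact sequence
\[
H^{h-1}_{I\cap J}(R_\q)\longrightarrow H^h_{\q}(R_\q)\longrightarrow H^h_I(R_\q)\oplus H^h_J(R_\q).
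\]
The left term vanishes because $Z$ is admissible and $h-1\ge2$. The right term vanishes by the Hartshorne--Lichtenbaum theorem \cite[Theorem 8.2.1]{BS}, because $\widehat{R_\q}$ is a domain and neither $IR_\q$ nor $JR_\q$ is primary to the maximal ideal. The middle term is non-zero \cite[Theorem 6.1.4]{BS}, a contradiction.
\end{proof}

\begin{theorem}\label{thmNormal}
Let $A$ be a normal noetherian ring, and consider the following statements.
\begin{enumerate}
\item $\Cl A/\Pic A$ is torsion.
\item Every flat epimorphism from $A[t]$ is a universal localisation.
\item Every flat epimorphism from $A$ is a universal localisation.
\end{enumerate}
Then {\rm(1)}$\Leftrightarrow${\rm(2)}$\Rightarrow${\rm(3)}, and {\rm(1)} implies that $\Theta$ is bijective. If $A$ is a G-ring, all three statements are equivalent.
\end{theorem}

\begin{proof}
By \cite[Theorem 1.3(2)]{AMSTV}, (1) implies (3) and the bijectivity of $\Theta$. It also implies (2), since $\Cl A[t]\cong\Cl A$ and $\Pic A[t]\cong\Pic A$.

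For the converse statements we use Lemma \ref{locpic}. Let $(R,\m)$ be a local ring of $A$ and let $L$ be a line bundle on its punctured spectrum $U$. We must show that $L$ is torsion. We may assume that $\dim R\ge2$, and then $\Pic U\subseteq\Cl R$.

(3)$\Rightarrow$(1) for a G-ring: The inclusion $\Psi$ is an equality for $R$. If $\dim R=2$, then $\Cl R$ is torsion by \cite[Theorem 1.3(3)]{AMSTV}. If $\dim R\ge3$, then $L\cong\Oc_U(E)$ for an admissible prime divisor $E$, by Proposition \ref{primediv}. Since $\Pic R=0$, we have $E=V(a)$ for some $a\in R$. The divisor of $a$ is $nE$ with $n>0$, so $L^n$ is trivial.

(2)$\Rightarrow$(1): The inclusion $\Psi$ is an equality for $R[t]$. Choose non-zero $s_0,s_1\in\m\Gamma(U,L)$ with no common zero of height one. Consider the section $s=s_0+ts_1$ of the pullback of $L$ to $\Spec R[t]\setminus V(\m R[t])$. It vanishes at no height one prime extended from $R$, and it has degree one over the fraction field of $R$. So its divisor is a prime divisor; let $E$ be the closure. By Lemma \ref{affine}, the set $V(\m R[t])\cup Z(s)$ is admissible. All its components therefore have height one, and so it equals $E$. As $\Pic R[t]=0$, a multiple of $E$ is principal. Hence $L$ is torsion in $\Cl R\cong\Cl R[t]$.
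\end{proof}

\subsection{Finitely generated algebras}
For reducible spectra we use one prime divisor on each component, and compare multiplicities where the components meet.

\begin{theorem}\label{thmFinite}
Let $A$ be a finitely generated algebra over a field $k$. Every flat epimorphism from $A$ is a universal localisation if and only if all local Picard groups of $A_\red$ are torsion.
\end{theorem}

\begin{proof}
Sufficiency is Theorem \ref{thmSuff}. Conversely, assume that $A$ is reduced and that $\Psi$ is an equality. Let $\p$ be a non-minimal prime and $L$ a line bundle on $X_\p^\circ$. Let $X_i$ be the irreducible components of $X$. After inverting an element outside $\p$, we may assume that $L$ is defined on $U=X\setminus V(\p)$, and that $\p$ lies on every $X_i$ and on every irreducible component of every $X_i\cap X_j$.

Put $U_i=X_i\cap U$. Each irreducible component $Y$ of $U_i\cap U_j$, for $i\ne j$, has positive dimension, since its closure contains $\p\notin Y$. In particular, if $\dim U_i=1$, then $U_i$ is a connected component of $U$. It meets $X_\p^\circ$ in one point, where $L$ is trivial, so such components can be ignored.

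\emph{Step 1: choice of a section.} As $U$ is quasi-affine, $L$ is generated by finitely many sections in $\p\Gamma(U,L)$. Add to them their products with a set of algebra generators of $A$. The resulting sections define an immersion $U\to\PP^N_k$. Let $Q$ consist of the points of $\Delta(A)\cap U$ and of the generic points of all $Y$ and all $\overline Y\setminus Y$, with closures taken in $\PP^N_k$. Apply Proposition \ref{globbert} to $Q$ and the $U_i$ of dimension at least two. The form $F$, of degree $e$ say, gives a section $s\in\p\Gamma(U,L^e)$.

Let $z_i$ be the generic point of $Z(s)\cap U_i$. It has codimension one in $U_i$. It lies on no other $U_j$, since it would then be the generic point of some $Y$. As $z_i\notin\Delta(A)$, its local ring is a discrete valuation ring. The $z_i$ are the only points of depth at most one in $Z(s)$ on the components considered. Moreover, $Z(s)$ meets every $Y$: the set $Z(F)\cap\overline Y$ has dimension $\dim Y-1\ge0$, while its intersection with $\overline Y\setminus Y$ is empty or has smaller dimension.

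\emph{Step 2: comparison of multiplicities.} By Lemma \ref{affine} and our assumption, there are a line bundle $H$ on $X$ and a section $\tau$ with $Z(\tau)=V(\p)\cup Z(s)$. Replacing them by a power, we may assume that the order of $\tau$ at $z_i$ is $\rho_i$ times that of $s$, with a positive integer $\rho_i$. Then $\tau/s^{\rho_i}$ has neither zeros nor poles on the normalisation of $U_i$.

Suppose that $U_i$ meets $U_j$. Choose a component $Y$ of the intersection and a point $w\in Y\cap Z(s)$, and trivialise $L$ and $H$ near $w$. The functions $s$ and $\tau$ are units at the generic point of $Y$, and $(\tau/s^{\rho_i})^{\pm1}$ is integral over $\Oc_{U_i,w}$. Restricting to $Y$, we see that $(\tau/s^{\rho_i})^{\pm1}|_Y$ is integral over $\Oc_{Y,w}$. The same holds for $j$. So both $s^{\rho_i-\rho_j}|_Y$ and its inverse are integral over $\Oc_{Y,w}$. As $s$ vanishes at $w$, this forces $\rho_i=\rho_j$.

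Thus $\rho_i$ takes a constant value $\rho$ on each connected component $U'$ of $U$ under consideration. The rational section $\tau/s^\rho$ is a basis at all points of $U'$ of depth at most one, so $L^{e\rho}\cong H$ on $U'$. Since $H$ is trivial on $\Spec A_\p$, the bundle $L$ is torsion on each of the finitely many disjoint open sets $X_\p^\circ\cap U'$. Hence it is torsion on $X_\p^\circ$.
\end{proof}

\begin{corollary}\label{corClassical}
Let $A$ be a normal G-ring or a finitely generated algebra over a field. Every flat epimorphism from $A$ is a classical localisation if and only if $\Pic U$ is torsion for every open $U\subseteq\Spec A_\red$. In the normal case, this holds if and only if $\Cl A$ is torsion.
\end{corollary}

\begin{proof}
Combine Theorems \ref{thmPhi}, \ref{thmNormal} and \ref{thmFinite} with Lemma \ref{locpic}.
\end{proof}

\section{Examples}

We now prove Theorem \ref{main2}.

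\subsection{A Picard group which is not torsion}
By Theorem \ref{thmPhi}, an example of this kind cannot have finite normalisation. As in Hochster's construction \cite{Ho}, we use a new variable for each of infinitely many singular points.

\begin{theorem}\label{exPic}
Let $D$ be a countable Dedekind domain which is not a field. There is a one-dimensional noetherian domain $A\supseteq D$ such that every maximal ideal of $A$ is the radical of a principal ideal and $\Pic D\to\Pic A$ is injective. In particular, every flat epimorphism from $A$ is a classical localisation. If $\QQ\subseteq D$, then $A$ is a G-ring.
\end{theorem}

For instance, $D=\QQ[x,y]/(y^2-x^3+4)$ has a Picard group which is not torsion, because the point $(2,2)$ has infinite order on this elliptic curve (see \cite[Example 6.11]{AMSTV}).

\begin{proof}
Let $F_0$ be the fraction field of $D$, let $f_1,f_2,\dots$ be indeterminates, and put
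\[
F_n=F_0(f_1,\dots,f_n),\qquad x_n=\frac{f_n-1}{f_1\cdots f_{n-1}}.
\]
Recall that a discrete valuation $w$ of a field $E$ has a Gauss extension to $E(x)$, given by $w(\sum a_ix^i)=\min w(a_i)$. It has the same value group, and its residue field is $\kappa(w)(\bar x)$ with $\bar x$ transcendental.

\emph{Step 1: valuations.} We define countable sets $W_n$ of discrete valuations of $F_n$ and, for $w\in W_n$, a subfield $k_n(w)$ of the residue field $\kappa_n(w)$. We write $O_n(w)$ for the preimage of $k_n(w)$ in the valuation ring. Let $W_0$ consist of the valuations given by the maximal ideals of $D$, with $k_0(w)=\kappa_0(w)$.

At stage $n\ge1$, select $v_n\in W_{n-1}$ different from $v_1,\dots,v_{n-1}$, and a uniformiser $\pi_n\in F_{n-1}$ for it. The set $W_n$ consists of the following valuations.
\begin{enumerate}
\item[(a)] The Gauss extension of $v_n$ with respect to $y_n=f_n/\pi_n$. Its subfield is $\kappa_{n-1}(v_n)(\bar y_n+\bar y_n^{-1})$.
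\item[(b)] The Gauss extension of each $w\in W_{n-1}\setminus\{v_n\}$ with respect to $x_n$. Its subfield is $k_{n-1}(w)(\bar x_n)$.
\item[(c)] The valuation of each prime of $F_{n-1}[f_n]$ other than $(0)$ and $(f_n)$. Its subfield is the whole residue field.
\end{enumerate}
We identify each valuation with its extension, so that $W_{n-1}\subseteq W_n$ and $O_{n-1}(w)\subseteq O_n(w)$. By dovetailing, we arrange that every element of $\bigcup W_n$ is selected at some stage. The following hold by induction on $n$.
\begin{itemize}
\item Each $g\in F_n^\times$ has value zero at almost all $w\in W_n$.
\item For $i\le n$ we have $v_i(f_i)=1$, and $f_i$ is a unit of $O_n(w)$ for all $w\ne v_i$.
\item The element $x_n$ lies in $O_n(w)$ for all $w\in W_n$.
\end{itemize}
Indeed, in case (b) the residue of $f_n$ is $1+c\bar x_n$ with $c\in k_{n-1}(w)$. In case (a), the denominator of $x_n$ is a unit of $O_{n-1}(v_n)$. The other verifications are immediate.

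\emph{Step 2: the ring.} Put $F=\bigcup F_n$ and $O_i=\bigcup_nO_n(v_i)$, and let $V_i\subseteq F$ be the discrete valuation ring of $v_i$. Then $O_i$ is the preimage in $V_i$ of
\[
k_i=\kappa_{i-1}(v_i)(\bar y_i+\bar y_i^{-1},\bar x_{i+1},\bar x_{i+2},\dots).
\]
This is the fixed field of an involution of the residue field which inverts $\bar y_i$. So $V_i$ is finite over $O_i$, and $O_i$ is a one-dimensional noetherian local domain by the Eakin--Nagata theorem \cite[Theorem 3.7]{Mat}.

Every $g\in F^\times$ is a unit of almost all $O_i$. To see this, let $g\in F_n$. Valuations outside $W_n$ are trivial on $F_n$, so $v_i(g)=0$ for almost all $i$. If moreover $i>n$, then the residue of $g$ lies in $\kappa_{i-1}(v_i)\subseteq k_i$.

Let $A=\bigcap_iO_i$ and $\m_i=\{a\in A:v_i(a)>0\}$. The ring $A$ contains $D$ and all $f_n$ and $x_n$. The relations $f_n-f_1\cdots f_{n-1}x_n=1$ show that the $f_n$ are pairwise comaximal in $A$. Any element of $O_i$ can be moved into $A$ by multiplying with powers of finitely many $f_j$ with $j\ne i$. Hence $A_{\m_i}=O_i$.

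Similarly, a non-zero $g\in A$ divides a product of powers of those $f_j$ for which $g\in\m_j$. So a non-zero prime $\q$ contains some $f_i$. This $i$ is unique by comaximality, and applying the same remark to each non-zero $g\in\q$ gives $\q\subseteq\m_i$. As $A_{\m_i}$ has dimension one, $\q=\m_i$. Thus the $\m_i$ are the non-zero primes of $A$, and $V(f_i)=\{\m_i\}$. The ring $A$ is noetherian, since its local rings are and each non-zero element lies in only finitely many maximal ideals.

Every specialisation closed subset of $\Spec A$ is a union of sets $V(a)$, so every flat epimorphism is classical. The generic formal fibre of $O_i$ is the fraction field of $\widehat{V_i}$, so $A$ is a G-ring in characteristic zero.

\emph{Step 3: the Picard group.} Let $I$ be a non-zero ideal of $D$ with $IA=gA$. Then $g\in F_0^\times O_i^\times$ for all $i$. Let $n$ be minimal with $g\in F_n$, and suppose that $n\ge1$. The valuations in (c) are trivial on $F_0$, so they vanish on $g$. Hence $g=cf_n^e$ with $c\in F_{n-1}^\times$ and $e\in\Z$.

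Choose $c_0\in F_0^\times$ with $g/c_0\in O_n^\times$. We have $g/c_0=c'y_n^e$ with $c'\in F_{n-1}$ and $v_n(c')=0$. The residue of $c'$ lies in $k_n$, so $\bar y_n^e\in k_n$. Therefore $\bar y_n^e=\bar y_n^{-e}$ and $e=0$, contradicting the minimality of $n$. Thus $g\in F_0$, and comparing the valuations in $W_0$ gives $I=gD$.
\end{proof}

\subsection{A class group which is not torsion}
Throughout this subsection, let
\[
T=\CC[[u,v,z]]/(uv),\qquad \fc=(u,v),\qquad T_1=T/(u),\qquad T_2=T/(v).
\]
Thus $T=T_1\times_{\CC[[z]]}T_2$. The punctured spectrum $U_T$ of $T$ consists of two punctured planes which meet in the point $\fc$, with residue field $\CC((z))$.

A line bundle on $U_T$ is trivial on each punctured plane, and the trivialisations are unique up to units of $T_1$ and $T_2$. The $z$-adic order of their ratio at $\fc$ defines a homomorphism $\deg\colon\Pic U_T\to\Z$. If the degree is zero, the trivialisations can be adjusted to agree at $\fc$, and then they glue. So $\deg$ is injective.

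Consider an invertible ideal sheaf on $U_T$ which cuts out a single point other than $\fc$. If the point lies on the first plane, the sheaf is generated there by a non-unit $g\in T_1$ with $g(0,z)\neq0$, and by $1$ on the second plane. Its degree is then positive. By symmetry, the degree is negative if the point lies on the second plane. In particular, $\Pic U_T\cong\Z$.

\begin{example}\label{exPlanes}
Every flat epimorphism from $T$ is a classical localisation. So the converse of Theorem \ref{thmSuff} fails for reduced complete local rings.

Indeed, let $V$ be admissible and let $\p$ be minimal in $V$. We need $a\in T$ with $\p\in V(a)\subseteq V$. For $\p=(u)$, $(v)$ or $\fc$, take $a=u$, $v$ or $u+v$. Otherwise we may assume that $\p$ is given by a prime element $g_1\in T_1$ with $g_1(0,z)\ne0$. The preimage of $V$ in $\Spec T_2$ is admissible and non-empty, so it contains a height one prime $(g_2)$. If $(g_2)=(u)$, take $a=(vg_1,u)$. If not, take $a=(g_1^m,\varepsilon g_2^n)$, where $m,n>0$ and $\varepsilon\in\CC[[z]]^\times$ are chosen so that the two entries agree in $\CC[[z]]$.
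\end{example}

We transfer this behaviour to a normal ring using a special case of a theorem of Jensen \cite[Corollary 2.4]{Je}. Suppose that a complete Cohen--Macaulay local $\QQ$-algebra has dimension at least two and the same cardinality as its residue field, and that $P$ is a non-maximal prime containing all its minimal primes. Then it is the completion of a noetherian local factorial domain $R_0$ with $P\cap R_0=0$.

\begin{theorem}\label{exCl}
There is a two-dimensional normal noetherian local domain $R$ with $\Cl R\cong\Z$ such that every flat epimorphism from $R$ is a classical localisation.
\end{theorem}

\begin{proof}
Apply Jensen's theorem to $T$ and $\fc$, and let $R$ be the henselisation of $R_0$. It is a normal noetherian local domain with completion $T$. The fibres of $R_0\to R$ have dimension zero, so $\fc\cap R=0$.

The punctured spectrum $U$ of $R$ is regular, so $\Cl R=\Pic U$. The pullback $\Pic U\to\Pic U_T$ is injective. Indeed, if $L$ becomes trivial, then $\Gamma(U,L)\otimes_RT\cong\Gamma(U_T,\Oc)=T$ by flat base change, and so $\Gamma(U,L)$ is free of rank one. We obtain an injection $\deg\colon\Cl R\to\Z$.

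Let $\p$ be a height one prime of $R$. We claim that exactly one prime of $T$ lies over $\p$. Such primes are the minimal primes of the completion of $R/\p$. Each of them gives a discrete valuation of $\kappa(\p)$ dominating $R/\p$. Different primes give inequivalent valuations, because $R/\p$ is dense in its completion. But $R/\p$ is a one-dimensional henselian domain, so its normalisation is local and is the only such valuation ring. This proves the claim.

The prime over $\p$ is not $\fc$, so it lies on exactly one of the two planes. By the computation above, the class of the ideal $\p$ has positive degree in the first case and negative degree in the second. In particular, $\Cl R\cong\Z$.

Let $V$ be admissible, with $\emptyset\ne V\ne\Spec R$. For $i=1,2$, its preimage in $\Spec T_i$ is admissible and non-empty, so it contains a non-maximal prime. This prime lies over a height one prime of $R$ belonging to $V$. Hence $V$ contains height one primes of both signs. Given a minimal prime $\p$ of $V$, choose a height one prime $\p'\in V$ of the opposite sign. The divisor $|\deg\p'|\cdot\p+|\deg\p|\cdot\p'$ has degree zero, so it is the divisor of some $a\in R$. Then $\p\in V(a)\subseteq V$, and Proposition \ref{known}(2) completes the proof.
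\end{proof}

\end{document}
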